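\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}

\title{Boundary Controllability of the Korteweg--de Vries Equation\\ from a Single Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerpa, Rivas and Zhang proved that the Korteweg--de Vries equation on $(0,L)$, with $y(0,t)=y_{xx}(L,t)=0$ and one control acting on $y_x(L,t)$, is locally exactly controllable in $L^2(0,L)$ whenever $L$ avoids a set of critical lengths. Their proof relies on a sharp trace regularity theorem, which is used to remove a boundary term from the observability estimate. We give a short, self-contained proof in which that term never appears. One energy inequality with an exponential weight, applied to both the state and the adjoint state, yields well-posedness, compactness of the semigroup, and observability up to a compact remainder. The critical lengths are then read off from a first-order ordinary differential equation.
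\end{abstract}

\noindent{\bf AMS subject classifications.} 93B05, 93B07, 35Q53

\section{Introduction}

This paper concerns the Korteweg--de Vries (KdV) equation on a bounded interval with the boundary conditions of Colin and Ghidaglia \cite{CG}:
\begin{equation}\label{kdv}
\begin{cases}
y_t+y_x+y_{xxx}+yy_x=0, & (x,t)\in(0,L)\times(0,T),\\
y(0,t)=h_1(t),\quad y_x(L,t)=h_2(t),\quad y_{xx}(L,t)=h_3(t), & t\in(0,T).
\end{cases}
\end{equation}
They were proposed to describe water waves that are generated at one end of a channel and leave it at the other. States and controls are real-valued, and solutions are sought in
\[
X_T=C([0,T];L^2(0,L))\cap L^2(0,T;H^1(0,L)).
\]

\noindent{\bf Control problem.} \emph{Which pairs of states in $L^2(0,L)$ can be joined in time $T$ by a solution of \eqref{kdv} when only some of the inputs $h_j$ may be nonzero?}

\medskip
For the boundary conditions
\begin{equation}\label{dir}
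y(0,t)=y(L,t)=0,\qquad y_x(L,t)=h(t),
\end{equation}
Rosier found that the answer for the linearized equation depends on $L$.

\medskip
\noindent{\bf Theorem A} (Rosier \cite{R}). \emph{The equation $y_t+y_x+y_{xxx}=0$ with the conditions \eqref{dir} and $h\in L^2(0,T)$ is exactly controllable in $L^2(0,L)$ if and only if $L$ is not of the form $2\pi\sqrt{(k^2+kl+l^2)/3}$ with positive integers $k,l$.}

\medskip
Glass and Guerrero \cite{GG} found a second family of critical lengths for a control acting on $y(L,t)$. Cerpa, Rivas and Zhang \cite{CRZ} then treated \eqref{kdv}. With $h_2$ as the only input, the critical set is
\begin{equation}\label{F}
\FF=\Big\{L>0:\ L^2=-(a^2+ab+b^2)\ \text{ and }\ \frac{e^a}{a^2}=\frac{e^b}{b^2}=\frac{e^{-(a+b)}}{(a+b)^2}\ \text{ for some } a,b\in\CC\Big\}.
\end{equation}
Our aim is to give a simpler proof of their main result \cite[Theorem 1.1]{CRZ}, which is the following.

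\begin{theo}[Cerpa, Rivas and Zhang]\label{main}
For every $T>0$ and every length $L\notin\FF$ there is $\delta>0$ with the following property. If $y_0,y_T\in L^2(0,L)$ and
\[
\|y_0\|_{L^2(0,L)}+\|y_T\|_{L^2(0,L)}\le\delta,
\]
then, for some $h_2\in L^2(0,T)$, system \eqref{kdv} with $h_1=h_3=0$ and $y(\cdot,0)=y_0$ has exactly one solution $y\in X_T$, and this solution satisfies $y(\cdot,T)=y_T$.
\end{theo}

The difficulty lies in the adjoint of the linearized system,
\begin{equation}\label{adj}
\begin{cases}
\psi_t+\psi_x+\psi_{xxx}=0,\\
\psi(0,t)=\psi_x(0,t)=0,\qquad \psi(L,t)+\psi_{xx}(L,t)=0,
\end{cases}
\end{equation}
whose final state must be bounded by the observation $\psi_x(L,\cdot)$. The multiplier $(T-t)\psi$ used for Theorem A gives only
\begin{equation}\label{old}
\|\psi(\cdot,T)\|^2_{L^2(0,L)}\le \|\psi_x(L,\cdot)\|^2_{L^2(0,T)}+\frac1T\|\psi\|^2_{L^2((0,L)\times(0,T))}+\|\psi(L,\cdot)\|^2_{L^2(0,T)}.
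\end{equation}
In \cite{CRZ} the last term is removed by showing that $\psi(L,\cdot)\in H^{1/3}(0,T)$. The proof of this hidden regularity uses a Laplace transform representation of an auxiliary boundary problem, asymptotics of nine ratios of determinants, sharp Kato smoothing on the line, and a fixed point argument. The forward problem is solved by means of the boundary integral operators of \cite{KRZ}. Hidden regularity has remained the tool in later work on other boundary conditions \cite{CCZ} and on coupled systems \cite{CGP,GPR}.

We multiply by $e^{2x-10t}\psi$ instead, and integrate \emph{forward} in time, although \eqref{adj} is a backward problem. The term $\psi(L,t)^2$ then has a favourable sign and can be dropped. What remains is
\begin{equation}\label{new}
\|\psi(\cdot,T)\|_{L^2(0,L)}\le C\big(\|\psi_x(L,\cdot)\|_{L^2(0,T)}+\|\psi(\cdot,0)\|_{L^2(0,L)}\big).
\end{equation}
The same inequality (Lemma \ref{energy}) applies to the controlled linear system. There it gives well-posedness in $X_T$ and compactness of the semigroup, so the last term of \eqref{new} is a compact remainder. The proof uses no fractional Sobolev space, no integral transform and no Aubin--Lions lemma. The only results quoted are textbook facts of functional analysis and semigroup theory.

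Exponential weights for KdV go back to Kato \cite{K}; see \cite{PR} for their use on the half-line. We have not found in the literature their use on \eqref{adj} to eliminate the boundary term. The surrounding scheme is Rosier's \cite{R}: construction of solutions by density, compactness--uniqueness, reduction to an eigenvalue problem, and a contraction. The compactness--uniqueness step goes back to Rauch and Taylor \cite{RT}, and Duprez and Olive \cite[Theorem 4.1]{DO} have given an abstract form of it. We prove all of these steps in full.

The method also recovers \cite[Theorems 1.4 and 1.5]{CRZ}, in which a second input removes the restriction on $L$. The second input can be taken smooth.

\begin{theo}\label{two}
Let $T>0$, $L>0$ and $j\in\{1,3\}$. There is a finite-dimensional space $V\subset C_c^\infty(0,T)$ such that the conclusion of Theorem \ref{main} holds with suitable controls $h_2\in L^2(0,T)$ and $h_j\in V$, the remaining input being zero.
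\end{theo}

Section \ref{sec-est} proves the energy inequality and applies it to the forward and adjoint systems. Section \ref{sec-lin} treats linear controllability, and Section \ref{sec-non} the nonlinear system. Section \ref{sec-con} contains some remarks. The Appendix proves two linear statements that are not needed for Theorem \ref{main}.

\section{Linear estimates}\label{sec-est}

Fix $L,T>0$. We write $H=L^2(0,L)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $H^k=H^k(0,L)$. For a function $u(x,t)$ we put $u(t)=u(\cdot,t)$. Throughout, $0<\tau\le T$. The space of classical solutions is
\[
Y_\tau=C^1([0,\tau];H)\cap C([0,\tau];H^3).
\]
In this section $C$ denotes constants depending only on $L$ and $T$.

\begin{lemm}[Energy inequality]\label{energy}
Let $u\in Y_\tau$ satisfy
\[
u_t+u_x+u_{xxx}=f,\qquad u(0,t)=0,\qquad |u_{xx}(L,t)|\le|u(L,t)|\qquad(0\le t\le\tau).
\]
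Then
\begin{equation}\label{en}
\|u\|_{X_\tau}\le C\big(\|u(\cdot,0)\|+\|u_x(L,\cdot)\|_{L^2(0,\tau)}+\|f\|_{L^1(0,\tau;H)}\big).
\end{equation}
\end{lemm}

\begin{proof}
Put $q=e^{2x-10t}$ and $P=5u^2+2uu_{xx}-4uu_x-u_x^2$. Since
$2P+P_x=10u^2-6u_x^2+2u(u_x+u_{xxx})$, we have
\[
(qu^2)_t+6qu_x^2+(qP)_x=2quf .
\]
At $x=0$, $P=-u_x^2\le0$. At $x=L$,
\[
P\ \ge\ 3u^2-4uu_x-u_x^2\ =\ u^2+2(u-u_x)^2-3u_x^2\ \ge\ -3u_x^2 .
\]
Integration in $x$ therefore gives
\[
\frac{d}{dt}\int_0^Lqu^2\,dx+6\int_0^Lqu_x^2\,dx\le 3q(L,t)\,u_x(L,t)^2+2\int_0^Lquf\,dx .
\]
Integrating in time and using $e^{-10T}\le q\le e^{2L}$, we obtain
\[
\|u\|_{X_\tau}^2\le C\big(\|u(\cdot,0)\|^2+\|u_x(L,\cdot)\|_{L^2(0,\tau)}^2+\|u\|_{X_\tau}\|f\|_{L^1(0,\tau;H)}\big),
\]
and \eqref{en} follows by Young's inequality.
\end{proof}

\subsection{The forward linear system}

We first apply the lemma to
\begin{equation}\label{lin}
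\begin{cases}
y_t+y_x+y_{xxx}=f,\quad y(\cdot,0)=y_0, & (x,t)\in(0,L)\times(0,\tau),\\
y(0,t)=0,\quad y_x(L,t)=h(t),\quad y_{xx}(L,t)=0, & t\in(0,\tau).
\end{cases}
\end{equation}
Here and in \eqref{kdv}, both the equation and the boundary conditions are meant in the sense of distributions. To be precise, let $y\in X_\tau$ solve the equation with $f\in L^1(0,\tau;H)$. For $\chi\in C_c^\infty(0,\tau)$, the average $y^\chi=\int_0^\tau\chi(t)y(t)\,dt\in H^1$ satisfies
\begin{equation}\label{av}
(y^\chi)'+(y^\chi)'''=y^{\chi'}+f^\chi\in H .
\end{equation}
Hence $y^\chi$ lies in $H^3$, and it depends continuously in that space on $(y,f)\in X_\tau\times L^1(0,\tau;H)$. The condition $y_x(L,\cdot)=h$ means that $(y^\chi)'(L)=\int_0^\tau\chi h\,dt$ for all $\chi$, and likewise for the other two conditions.

Let $Av=-v'-v'''$ on $\D(A)=\{v\in H^3: v(0)=v'(L)=v''(L)=0\}$. This operator is densely defined in $H$. It is closed, since $\|v\|+\|v'+v'''\|$ is equivalent to the $H^3$ norm. For $v,w\in H^3$,
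\begin{equation}\label{green}
(v'+v''',w)+(v,w'+w''')=\big[v(w+w'')-v'w'+v''w\big]_0^L .
\end{equation}
Testing against $C_c^\infty(0,L)$ shows that $\D(A^*)\subset H^3$, and then \eqref{green} gives
\[
A^*w=w'+w''',\qquad \D(A^*)=\{w\in H^3: w(0)=w'(0)=w(L)+w''(L)=0\}.
\]
It also shows that both operators are dissipative:
\[
2(Av,v)=-v(L)^2-v'(0)^2,\qquad 2(A^*w,w)=-w(L)^2-w'(L)^2 .
\]
We use the following standard facts \cite[Corollaries 1.4.4, 1.10.6 and 4.2.5]{P}. If $A$ is a closed, densely defined operator on a Hilbert space $H$, and $A$ and $A^*$ are dissipative, then $A$ generates a $C_0$ contraction semigroup $S(t)$, and $A^*$ generates $S(t)^*$. Moreover, for $v_0\in\D(A)$ and $g\in C^1([0,\tau];H)$, the problem $v_t=Av+g$, $v(0)=v_0$ has a solution in $C^1([0,\tau];H)\cap C([0,\tau];\D(A))$.

\begin{prop}\label{wp}
For $y_0\in H$, $h\in L^2(0,\tau)$ and $f\in L^1(0,\tau;H)$, problem \eqref{lin} has exactly one solution $y\in X_\tau$, and
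\begin{equation}\label{wpe}
\|y\|_{X_\tau}\le C\big(\|y_0\|+\|h\|_{L^2(0,\tau)}+\|f\|_{L^1(0,\tau;H)}\big).
\end{equation}
If $h=0$ and $f=0$, then $y(t)=S(t)y_0$.
\end{prop}

\begin{proof}
Suppose first that $y_0\in\D(A)$, $h\in C_c^\infty(0,\tau)$ and $f\in C^1([0,\tau];H)$. Solve $v_t=Av+f-xh'-h$ with initial value $y_0$. Then $y=v+xh\in Y_\tau$ solves \eqref{lin}, and Lemma \ref{energy} gives \eqref{wpe}. Such data are dense, so existence, \eqref{wpe} and the last assertion follow by passing to the limit.

For uniqueness, let $y\in X_\tau$ be a solution with zero data, and let $y_\varepsilon$ be its convolution in time with a mollifier supported in $[-\varepsilon,\varepsilon]$. For $\varepsilon<t<\tau-\varepsilon$, the boundary conditions and \eqref{av} say that $y_\varepsilon(t)\in\D(A)$ and $\partial_ty_\varepsilon=Ay_\varepsilon$. Thus $\|y_\varepsilon(t)\|$ is nonincreasing. Letting $\varepsilon\to0$, we see that $\|y(t)\|$ is nonincreasing, so $y=0$.
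\end{proof}

Being limits of classical solutions, these solutions coincide with the mild solutions used in \cite{CRZ}.

\begin{lemm}\label{compact}
The operator $S(\tau)$ is compact on $H$, and hence so is $S(\tau)^*$.
\end{lemm}

\begin{proof}
Let $(v_n)$ be bounded in $H$. By \eqref{wpe} and Fatou's lemma,
\[
\int_0^\tau\liminf_{n\to\infty}\|S(t)v_n\|_{H^1}^2\,dt<\infty .
\]
So for some $t\in(0,\tau)$ a subsequence of $(S(t)v_n)$ is bounded in $H^1$, and a further subsequence converges in $H$. Now apply $S(\tau-t)$.
\end{proof}

\subsection{The backward adjoint system}

Define the bounded operator $\Phi_\tau:L^2(0,\tau)\to H$ by $\Phi_\tau h=y(\tau)$, where $y$ solves \eqref{lin} with $y_0=0$ and $f=0$. For $z\in\D(A^*)$, the function $\psi(t)=S(\tau-t)^*z$ belongs to $Y_\tau$ and solves \eqref{adj} with $\psi(\tau)=z$. If $h\in C_c^\infty(0,\tau)$, then $y\in Y_\tau$, and \eqref{green} gives $\frac{d}{dt}(y(t),\psi(t))=h(t)\psi_x(L,t)$. Integrating over $(0,\tau)$, we find
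\begin{equation}\label{dual}
\Phi_\tau^*z=\psi_x(L,\cdot)\qquad\text{for } z\in\D(A^*).
\end{equation}

\begin{prop}\label{almost}
For all $z\in H$,
\begin{equation}\label{alm}
\|z\|\le C\big(\|\Phi_\tau^*z\|_{L^2(0,\tau)}+\|S(\tau)^*z\|\big).
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $z\in\D(A^*)$. Since $\psi(0,t)=0$ and $\psi_{xx}(L,t)=-\psi(L,t)$, Lemma \ref{energy} applies to $u=\psi$ with $f=0$. As $\|z\|\le\|\psi\|_{X_\tau}$ and $\psi(\cdot,0)=S(\tau)^*z$, it gives \eqref{alm}.
\end{proof}

\section{Linear control systems}\label{sec-lin}

The linear counterpart of Theorem \ref{main} is as follows.

\begin{prop}\label{control}
If $L\notin\FF$, there is a bounded linear operator $\Psi:H\to L^2(0,T)$ such that $\Phi_T\Psi=I$.
\end{prop}

The proof rests on three lemmas about the space of unobservable states
\[
N_\tau=\ker\Phi_\tau^*=(\operatorname{range}\Phi_\tau)^\perp .
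\]
The first two hold for every $L$. They follow the compactness--uniqueness argument of \cite{R,DO}.

\begin{lemm}\label{obs}
The space $N_\tau$ is finite-dimensional, and there is $c_\tau>0$ such that $\|\Phi_\tau^*z\|_{L^2(0,\tau)}\ge c_\tau\|z\|$ for all $z\in N_\tau^\perp$.
\end{lemm}

\begin{proof}
Let $\|z_n\|=1$ and $\Phi_\tau^*z_n\to0$. By Lemma \ref{compact}, $S(\tau)^*z_n$ converges along a subsequence. By \eqref{alm} applied to $z_n-z_m$, this subsequence of $(z_n)$ converges, and its limit is a unit vector of $N_\tau$. It follows that the unit sphere of $N_\tau$ is compact, and that no such sequence $(z_n)$ can lie in $N_\tau^\perp$.
\end{proof}

\begin{lemm}\label{inv}
We have $N_T\subset\D(A^*)$ and $A^*N_T\subset N_T$, and every $z\in N_T$ satisfies $z'(L)=0$.
\end{lemm}

\begin{proof}
Let $s\ge0$ and $\tau+s\le T$. By waiting a time $s$ either before or after using a control $h\in C_c^\infty(0,\tau)$, we see that $\Phi_\tau h$ and $S(s)\Phi_\tau h$ lie in the range of $\Phi_{\tau+s}$. Since these controls are dense,
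\[
N_{\tau+s}\subset N_\tau,\qquad S(s)^*N_{\tau+s}\subset N_\tau .
\]
The integer $\dim N_\tau$ is thus nonincreasing in $\tau$, so it is constant on some interval $[\sigma,\sigma+\varepsilon]\subset[T/2,T]$ with $\varepsilon>0$. Then $N_\sigma$ is invariant under $S(s)^*$ for $0\le s\le\varepsilon$, and hence for all $s\ge0$. A $C_0$ semigroup on a finite-dimensional space is a matrix exponential. Therefore $N_\sigma\subset\D(A^*)$ and $A^*N_\sigma\subset N_\sigma$.

Let $z\in N_\sigma$. By \eqref{dual} with $\tau=\sigma$, the continuous function $\psi_x(L,\cdot)$ vanishes on $[0,\sigma]$, and its value at $t=\sigma$ is $z'(L)$. By invariance, $(S(s)^*z)'(L)=0$ for all $s\ge0$, so $z\in N_T$ by \eqref{dual}. Thus $N_T=N_\sigma$.
\end{proof}

\begin{lemm}\label{spec}
If $N_T\ne\{0\}$, then $L\in\FF$.
\end{lemm}

\begin{proof}
Suppose that $\lambda\in\CC$ and
\begin{equation}\label{ode}
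\varphi'''+\varphi'=\lambda\varphi,\qquad \varphi(0)=\varphi'(0)=0 .
\end{equation}
For any root $\mu$ of $\mu^3+\mu=\lambda$, the function $g=\varphi''+\mu\varphi'+(1+\mu^2)\varphi$ satisfies $g'=\mu g$. Hence $g(L)=e^{\mu L}g(0)$, that is,
\begin{equation}\label{root}
\big(\varphi(L)+\varphi''(L)\big)+\mu\varphi'(L)+\mu^2\varphi(L)=e^{\mu L}\varphi''(0).
\end{equation}

If $N_T\neq\{0\}$, then by Lemma \ref{inv} its complexification contains an eigenfunction $\varphi$ of $A^*$, and $\varphi'(L)=0$. This function satisfies \eqref{ode} and $\varphi(L)+\varphi''(L)=0$. Also $\varphi''(0)\ne0$, since otherwise $\varphi$ would have zero Cauchy data at $x=0$. So \eqref{root} becomes
\begin{equation}\label{root2}
\mu^2\varphi(L)=e^{\mu L}\varphi''(0)\ne0 .
\end{equation}
Write the roots, repeated according to multiplicity, as $a/L$, $b/L$, $c/L$. By \eqref{root2} they are nonzero and $e^a/a^2=e^b/b^2=e^c/c^2$. Vieta's formulas give $c=-(a+b)$ and $L^2=ab+bc+ca=-(a^2+ab+b^2)$. Hence $L\in\FF$.
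\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
By Lemma \ref{spec}, $N_T=\{0\}$. By Lemma \ref{obs}, $(\Phi_T\Phi_T^*z,z)\ge c_T^2\|z\|^2$ for all $z\in H$. So $\Phi_T\Phi_T^*$ is invertible by the Lax--Milgram theorem, and we take $\Psi=\Phi_T^*(\Phi_T\Phi_T^*)^{-1}$.
\end{proof}

The next two propositions show that the condition $L\notin\FF$ is sharp for the linear system, and that a second input removes it. They are proved in the Appendix.

\begin{prop}\label{sharp}
If $L\in\FF$, then $N_T\ne\{0\}$, so the range of $\Phi_T$ is not dense in $H$.
\end{prop}

\begin{prop}\label{control2}
Let $L>0$ and $j\in\{1,3\}$. There are a finite-dimensional space $V\subset C_c^\infty(0,T)$ and a bounded linear operator $R:H\to X_T$ with the following property. For each $z\in H$, the function $y=Rz$ satisfies
\[
y_t+y_x+y_{xxx}=0,\qquad y(\cdot,0)=0,\qquad y(\cdot,T)=z,
\]
and the boundary conditions of \eqref{kdv} with $h_2\in L^2(0,T)$, $h_j\in V$ and the remaining input zero.
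\end{prop}

\section{Nonlinear control systems}\label{sec-non}

For a time interval $J$, put $|v|_J=\|v\|_{L^2(J;H^1)}$. The identity $vv_x-ww_x=(v-w)v_x+w(v-w)_x$ and the embedding $H^1\subset L^\infty(0,L)$ give
\begin{equation}\label{bil}
\|vv_x-ww_x\|_{L^1(J;H)}\le C_L\big(|v|_J+|w|_J\big)\,|v-w|_J ,
\end{equation}
where $C_L$ depends only on $L$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $W(y_0,h,f)$ denote the solution of \eqref{lin} with $\tau=T$. Put $Rz=W(0,\Psi z,0)$, so that $R:H\to X_T$ is bounded and $Rz$ is a controlled trajectory from $0$ to $z$. Given $y_0,y_T$ with $\|y_0\|+\|y_T\|\le\delta$, define $\Gamma:X_T\to X_T$ by
\[
\Gamma(v)=u+R\big(y_T-u(T)\big),\qquad\text{where } u=W(y_0,0,-vv_x).
\]
Then $\Gamma(v)$ solves \eqref{lin} with $f=-vv_x$ and some $h\in L^2(0,T)$, and its value at time $T$ is $y_T$. By \eqref{wpe} and \eqref{bil}, there is $K=K(L,T)>0$ such that
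\[
\|\Gamma(v)\|_{X_T}\le K\big(\delta+\|v\|_{X_T}^2\big),\qquad
\|\Gamma(v)-\Gamma(w)\|_{X_T}\le K\big(\|v\|_{X_T}+\|w\|_{X_T}\big)\|v-w\|_{X_T}.
\]
Take $r=1/(4K)$ and $\delta=r/(2K)$. Then $\Gamma$ maps the ball $\{\|v\|_{X_T}\le r\}$ into itself with Lipschitz constant at most $1/2$. Its fixed point $y$ solves \eqref{kdv} with $h_1=h_3=0$ and some $h_2\in L^2(0,T)$, and it joins $y_0$ to $y_T$.

Let $\tilde y\in X_T$ be any solution with the same initial state and inputs, and let $t_0$ be the largest time such that $y=\tilde y$ on $[0,t_0]$. Suppose that $t_0<T$. On $J=(t_0,t_0+\tau)\subset(0,T)$, Proposition \ref{wp} and \eqref{bil} give
\[
|y-\tilde y|_J\le C\big(|y|_J+|\tilde y|_J\big)\,|y-\tilde y|_J ,
\]
with $C$ independent of $\tau$. For small $\tau$ we have $C(|y|_J+|\tilde y|_J)<1$, so $y=\tilde y$ on $J$. This contradicts the choice of $t_0$. Hence $y=\tilde y$.
\end{proof}

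\begin{proof}[Proof of Theorem \ref{two}]
Repeat the preceding proof with the operator $R$ of Proposition \ref{control2}. The only change is that $\Gamma(v)$ now also has a boundary input $h_j\in V$.
\end{proof}

\section{Concluding remarks}\label{sec-con}

\begin{description}
\item[(i)] Lemma \ref{energy} is the only a priori estimate with boundary data in the proof. For Theorem \ref{main} it replaces the well-posedness theory of the nonhomogeneous problem, the smoothing estimate for the adjoint system, the estimate \eqref{old}, and the hidden regularity theorem of \cite{CRZ}.

\item[(ii)] Hidden regularity could also be avoided by inserting the inequality $\psi(L,t)^2\le2\|\psi(t)\|\,\|\psi_x(t)\|$ into \eqref{old}. That route still requires \eqref{old}, a smoothing estimate for the adjoint system, compactness in space and time, and a separate estimate for the forward system. The exponential weight merges these steps.

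\item[(iii)] The paper \cite{CRZ} also contains results in which $h_2=0$ and $h_3\in H^{-1/3}(0,T)$, a result with three inputs near a nonzero trajectory, and results on the regularity of Dirichlet controls. These results and the hidden regularity theorem itself are not reproved here. As in \cite{CRZ}, the constant $c_T$ is obtained by compactness and is not explicit. We do not address the nonlinear problem with the single input $h_2$ when $L\in\FF$.
\end{description}

\section{Appendix}

\subsection{Proof of Proposition \ref{sharp}}

Take $a,b$ as in \eqref{F} and put $c=-(a+b)$, so that $ab+bc+ca=L^2$. These three numbers are distinct. Otherwise they would be $d,d,-2d$ with $L^2=-3d^2$. Then $d$ would be purely imaginary, and $e^d/d^2$ and $e^{-2d}/(4d^2)$ would have different moduli.

Thus $a/L,b/L,c/L$ are three distinct roots of $\mu^3+\mu=\lambda$, where $\lambda=abc/L^3$. By \eqref{F}, there is $\kappa\in\CC$ such that $e^{\mu L}=\kappa\mu^2$ at each of them. Let $\varphi$ solve \eqref{ode} with $\varphi''(0)=1$. By \eqref{root}, the polynomial
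\[
\big(\varphi(L)+\varphi''(L)\big)+\mu\varphi'(L)+\mu^2\big(\varphi(L)-\kappa\big)
\]
in $\mu$ has three distinct zeros, so its coefficients vanish. Hence $\varphi$ is a complex eigenfunction of $A^*$ with $\varphi'(L)=0$. Since $S(t)^*\varphi=e^{\lambda t}\varphi$, formula \eqref{dual} shows that the real and imaginary parts of $\varphi$ belong to $N_T$. \qed

\subsection{Proof of Proposition \ref{control2}}

If $j=1$, put $p(x)=1$ and $Bz=z''(0)$. If $j=3$, put $p(x)=x^2/2-Lx$ and $Bz=-z(L)$. For $k\in C_c^\infty(0,T)$, and with $W$ as in Section \ref{sec-non}, let
\[
Ek=k(t)p(x)+W(0,0,-k'p-kp')\in Y_T .
\]
This function solves $y_t+y_x+y_{xxx}=0$ with zero initial state, with $h_j=k$, and with the other two inputs zero. By \eqref{green},
\[
\big((Ek)(T),z\big)=\int_0^Tk(t)\,BS(T-t)^*z\,dt\qquad\text{for } z\in\D(A^*).
\]
Let $M$ be the space of all $z\in N_T$ that are orthogonal to every $(Ek)(T)$. On $N_T$, the operator $S(t)^*$ is the matrix exponential of $tA^*$, so
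\[
M=\{z\in N_T:\ B(A^*)^nz=0\ \text{ for all } n\ge0\}.
\]
This space is invariant under $A^*$. If it were nonzero, its complexification would contain an eigenfunction $\varphi$ of $A^*$ with $\varphi'(L)=0$ and $B\varphi=0$. But \eqref{root2} shows that neither $\varphi''(0)$ nor $\varphi(L)$ vanishes. So $M=\{0\}$.

Let $\Pi$ be the orthogonal projection of $H$ onto the finite-dimensional space $N_T$. We have shown that $k\mapsto\Pi((Ek)(T))$ maps $C_c^\infty(0,T)$ onto $N_T$. Choose a linear right inverse $Q$ of this map, and set $V=Q(N_T)$. By Lemma \ref{obs}, $\Phi_T\Phi_T^*$ restricts to a coercive, hence invertible, operator $\Lambda$ on $N_T^\perp$. Given $z\in H$, put $k=Q\Pi z$. Then $z-(Ek)(T)\in N_T^\perp$, and we define
\[
h_2=\Phi_T^*\Lambda^{-1}\big(z-(Ek)(T)\big),\qquad Rz=Ek+W(0,h_2,0).
\]
The operator $R$ is linear, it is bounded because $V$ is finite-dimensional, and $(Rz)(T)=z$. \qed

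\end{document}
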